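\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\T}{\widehat{T}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ip}{\langle-,-\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{abstract}
Kontsevich's partition function of a minimal symplectic $\ai$-algebra is a cycle in the ribbon graph complex. By a theorem of Hamilton and Lazarev, its homology class is a homotopy invariant of the algebra. We give a short, self-contained proof which writes down the bounding chain. It rests on rescaling an isomorphism and on one identity for the splitting of a vertex. The corresponding statements for the characteristic class in Lie algebra homology are obtained as well.
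\end{abstract}
\title{Homotopy invariance of Kontsevich's graph cycles by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\ai$-algebra, graph homology, noncommutative symplectic geometry, Feynman calculus.}
\maketitle

\section{Introduction}

The ribbon graph complex computes the cohomology of moduli spaces of curves with marked points. Kontsevich \cite{K1,K2} found a general source of cycles in it: place the structure tensors of a symplectic $\ai$-algebra $A$ at the vertices of each graph and contract them along the edges. Direct proofs that the resulting \emph{partition function} $Z_A$ is a cycle were given by Penkava and Schwarz \cite{PS}, Penkava \cite{P} and Igusa \cite{I}.

The main theorem of Hamilton and Lazarev \cite[\S6]{HL} is that the class of $Z_A$ is a homotopy invariant. They introduce a \emph{characteristic class} $c_A$ in a stable relative Chevalley--Eilenberg complex, and prove its invariance by factoring an isomorphism into a linear map and an exponential. They then pass to graphs through a pairing which is shown to respect the differentials and to take $c_A$ to $Z_A$. Two later approaches work in more general settings. Chuang and Lazarev \cite[Proposition 5.5]{CL} identify gauge equivalence with homotopy of algebras over the Feynman transform of a modular operad. Amorim and Tu \cite[\S5]{AT} turn a cyclic isomorphism into a pseudo-isotopy in the sense of Fukaya \cite{F}, and construct topological conformal field theories in families.

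The proof given here stays inside the graph complex. Suppose that $\phi$ is an isomorphism from $A$ to $A'$ with identity linear part. Multiplying its $k$th Taylor coefficient by $t^{k-1}$ gives a polynomial path $\phi_t$ from the identity to $\phi$. Put $m_t=\phi_tm\phi_t^{-1}$ and $\gamma_t=\dot\phi_t\phi_t^{-1}$, where $m$ is the $\ai$-structure of $A$. We show that
\begin{equation}\label{eqn_intro}
Z_{A'}-Z_A=\partial\sum_\Gamma\frac{\Gamma}{|\Aut\Gamma|}\int_0^1\sum_i(-1)^{i-1}\,\Gamma(m_t,\ldots,\underset{i}{\gamma_t},\ldots,m_t)\,dt,
\end{equation}
where $\Gamma(\cdots)$ is the Feynman amplitude with the indicated labels at the vertices. The only computation with tensors is Lemma \ref{lem_split}, which says that summing over the splittings of a vertex produces a commutator. Applied to $[m,m]$ it shows that $Z_A$ is a cycle, and applied to $[\gamma_t,m_t]$ it gives \eqref{eqn_intro}. No auxiliary complex, operad or differential graded coefficient ring is involved, and there is no logarithm to take or differential equation to solve.

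What is offered is the economy of the argument, and its ingredients have precedents. Differentiating along a path is the transgression argument of Chern--Weil theory, and it underlies the homotopies of \cite{CL,F,AT}. The rescaling is Alexander's trick. The identity behind Lemma \ref{lem_split} is the formula for the bracket of cyclic cochains \cite[Theorem 1]{P}, used there to prove the cycle condition. Lemma \ref{lem_adj} is the usual duality between contraction and expansion, cf.\ \cite{I,HL}. The noncommutative Darboux theorem \cite{G} is needed only for nonconstant symplectic forms, and we prove it by the method of Euler-like vector fields \cite{HH,M}. None of these results is assumed.

Section \ref{sec_geom} sets up the geometry and the rescaling. Sections \ref{sec_graph} and \ref{sec_feyn} deal with graphs and amplitudes. Section \ref{sec_classes} proves the invariance of $Z_A$, then the invariance of $c_A$ and the agreement of the two constructions.

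\subsection{Notation and conventions}

Vector spaces are $\mathbb Z/2$-graded and defined over $\mathbb C$. The Koszul sign rule applies to all commutators, permutations of tensors and tensor products of maps. The space $V$ is finite dimensional, and $\T(V)=\prod_{k\geq0}V^{\otimes k}$ has augmentation ideal $I$. The \emph{weight} of a word is its number of letters, and $N$ denotes the sum of the $k$ cyclic permutations of a word of weight $k$.

Algebra homomorphisms are even and continuous. A \emph{vector field} is a continuous derivation of $\T(V)$, taken to be of definite parity in formulae. The Euler field $E$ is given by $Ex=x$ for $x\in V$.

\section{Noncommutative symplectic geometry}\label{sec_geom}

This section attaches a cyclic tensor to each symplectic vector field and constructs the path $\phi_t$.

\subsection{Forms and vector fields}

Let $dV$ be a copy of $V$ with reversed parity. A \emph{$p$-form} is a series of words in $\T(V\oplus dV)$, each with $p$ letters from $dV$, taken up to cyclic permutation. The operators $d$ and $i_\xi$ are induced by the derivations with
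\[d(x)=dx,\quad d(dx)=0,\qquad i_\xi(x)=0,\quad i_\xi(dx)=\xi(x),\]
and $L_\xi=[i_\xi,d]$. Homomorphisms act on forms, commuting with $d$. The operator $L_E=i_Ed+di_E$ multiplies a form by its weight.

A word with just one letter from $dV$ can be rotated uniquely so that this letter comes first. Hence $\Theta(x\otimes w)=dx\cdot w$ defines a bijection from $I$ to the 1-forms, and
\begin{equation}\label{eqn_theta}
da=\Theta(Na),\qquad i_E\Theta(a)=a\qquad(a\in I),
\end{equation}
the second equality being one of 0-forms.

\begin{defi}
A \emph{symplectic form} is an even closed 2-form $\omega$ such that $\xi\mapsto i_\xi\omega$ is a bijection from vector fields to 1-forms. It is \emph{constant} if it has weight two (`order zero' in \cite{HL}). We write $\tg$ for the Lie algebra of vector fields $\xi$ with $L_\xi\omega=0$ and $\xi(V)\subset I^2$.
\end{defi}

An even 2-form of weight two can be written uniquely as $\omega=\frac12(d\otimes d)C$ with $C\in V\otimes V$ even and skew-symmetric. Put
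\[\hat\xi:=(1\otimes\xi)C.\]
The two terms of $i_\xi\omega$ are equal by the skew-symmetry of $C$, so
\begin{equation}\label{eqn_hat}
i_\xi\omega=(-1)^{|\xi|+1}(d\otimes\xi)C=(-1)^{|\xi|+1}\Theta(\hat\xi).
\end{equation}
Thus $\omega$ is symplectic exactly when $C$ is nondegenerate. In that case define an even skew-symmetric form $\ip$ on $V$ by $(\ip\otimes1)(y\otimes C)=-y$. The sign is chosen so that $\sum dp_idq_i+\frac12\sum dx_idx_i$ gives $\langle p_i,q_i\rangle=\langle x_i,x_i\rangle=1$, as in \cite{HL}. Applying a vector field $\eta$ to the defining equation gives
\begin{equation}\label{eqn_subst}
(\ip\otimes1)(y\otimes\hat\eta)=-(-1)^{|\eta||y|}\,\eta(y)\qquad(y\in V).
\end{equation}

\begin{lemma}\label{lem_cyc}
If $\omega$ is constant and $\xi\in\tg$, then $\hat\xi$ lies in $I^3$ and is cyclically invariant.
\end{lemma}

\begin{proof}
The first claim is clear. Since $L_\xi\omega=0$, the form $\Theta(\hat\xi)$ is closed by \eqref{eqn_hat}. If $a$ is the weight $k$ part of $\hat\xi$, then \eqref{eqn_theta} gives $k\Theta(a)=di_E\Theta(a)=\Theta(Na)$. So $a=Na/k$.
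\end{proof}

\subsection{Rescaling}

A family depending on $t$ is called \emph{polynomial} if it is so in each weight.

\begin{lemma}\label{lem_path}
Let $\omega$ be constant and let $\phi$ be an automorphism preserving $\omega$, with $\phi(x)=x+\sum_{k\geq2}\phi^{(k)}(x)$ and $\phi^{(k)}(x)\in V^{\otimes k}$. Then the automorphisms
\[\phi_t(x):=x+\sum_{k\geq2}t^{k-1}\phi^{(k)}(x)\]
preserve $\omega$, and $\gamma_t:=\dot\phi_t\phi_t^{-1}$ is a polynomial family of even elements of $\tg$.
\end{lemma}

\begin{proof}
Let $D_t$ be the dilation $x\mapsto tx$. For $t\neq0$ we have $\phi_t=D_t\phi D_t^{-1}$ and $D_t\omega=t^2\omega$, so $\phi_t\omega=\omega$; and $\phi_0$ is the identity. The inverse $\phi_t^{-1}=(\phi^{-1})_t$ is also polynomial. Differentiating $\phi_t(ab)=\phi_t(a)\phi_t(b)$ and $\phi_t\omega=\omega$ shows that $\gamma_t$ is a derivation with $L_{\gamma_t}\omega=0$. It raises weight because $\dot\phi_t$ does.
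\end{proof}

\begin{lemma}[Darboux theorem]\label{lem_darboux}
Every symplectic form is carried to a constant one by an automorphism of $\T(V)$.
\end{lemma}

\begin{proof}
Write $\omega=\sum_{k\geq2}\omega_k$ by weight. The weight one part of $i_\xi\omega$ involves only $\omega_2$, so $\omega_2$ is nondegenerate. Define an even vector field $X$ by $i_X\omega=\sum_k\frac2k\,i_E\omega_k$. Then $L_X\omega=di_X\omega=2\omega$, and comparing weights one and two gives $(X-E)(V)\subset I^2$.

The operator $X-1$ acts on $I^k/I^{k+1}$ as $k-1$, so it is invertible on $I^2$. Hence for $x\in V$ there is a unique $\psi(x)\in x+I^2$ with $X\psi(x)=\psi(x)$. This defines an automorphism $\psi$ with $X\psi=\psi E$. Therefore $L_E(\psi^{-1}\omega)=2\psi^{-1}\omega$, which says that $\psi^{-1}\omega$ has weight two.
\end{proof}

\section{Graph homology}\label{sec_graph}

Here we recall the graph complex and express its differential in terms of functions on graphs.

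\begin{defi}
A \emph{graph} is a finite set of half-edges, partitioned into pairs (the edges) and also into cyclically ordered subsets of size at least three (the vertices). An \emph{orientation} is an ordering of the vertices together with a direction on each edge. Transposing two vertices or reversing an edge gives the opposite orientation.

The complex $\mathcal G$ consists of possibly infinite linear combinations of isomorphism classes of oriented graphs, with reversal of orientation acting as $-1$. Its differential is $\partial\Gamma=\sum_e\Gamma/e$, summed over the edges which are not loops. To form $\Gamma/e$, arrange that $e=(a,b)$ runs from the first vertex $(P,a)$ to the second vertex $(b,Q)$, and replace these two by a single first vertex $(P,Q)$.
\end{defi}

A \emph{splitting} $s=(P,Q)$ of a vertex is an ordered pair of complementary arcs in its cyclic order, each of size at least two. If $s$ splits the $j$th vertex of $\Gamma$, let $\Gamma_s$ be the graph in which this vertex is replaced by $(P,a)$ and $(b,Q)$, in positions $j$ and $j+1$, joined by a new edge $e=(a,b)$. Then $\Gamma_s/e=(-1)^{j-1}\Gamma$.

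A \emph{cochain} is a function $f$ on isomorphism classes of oriented graphs which changes sign with the orientation. It determines a chain $f^\sharp\in\mathcal G$ and a cochain $\delta f$:
\[f^\sharp:=\sum_\Gamma\frac{f(\Gamma)}{|\Aut\Gamma|}\,\Gamma,\qquad
\delta f(\Gamma):=\frac12\sum_j(-1)^{j-1}\sum_sf(\Gamma_s).\]
The first sum is over isomorphism classes of unoriented graphs, as $f(\Gamma)\Gamma$ does not depend on the orientation. In the second, $s$ runs over the splittings of the $j$th vertex.

\begin{lemma}\label{lem_adj}
For every cochain $f$ we have $\partial(f^\sharp)=(\delta f)^\sharp$.
\end{lemma}

\begin{proof}
The part of $f^\sharp$ with $n$ edges is $\frac1{(2n)!}\sum f(\Gamma)\Gamma$, summed over all graph structures on a fixed set of $2n$ half-edges. So the part of $\partial(f^\sharp)$ with $n$ edges is
\[\frac1{2\,(2n+2)!}\sum_{(a,b)}\sum_{\Gamma'}f(\Gamma')\,\Gamma'/(a,b).\]
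Here $(a,b)$ is an ordered pair of distinct elements in a fixed set of size $2n+2$, and $\Gamma'$ is a graph on that set in which $(a,b)$ is an edge but not a loop. For each of the $(2n+2)(2n+1)$ pairs, these $\Gamma'$ are precisely the graphs $\Gamma_s$, where $\Gamma$ is a graph on the other $2n$ half-edges and $s$ splits one of its vertices. The sum is therefore $\frac1{(2n)!}\sum\delta f(\Gamma)\,\Gamma$.
\end{proof}

\section{Feynman calculus}\label{sec_feyn}

In this section $\omega$ is constant. We define amplitudes and prove the one identity that we need about them.

\begin{defi}
Let $\Gamma$ have directed edges and ordered vertices of valencies $k_1,\ldots,k_r$. At each vertex, list the half-edges in cyclic order from any starting point. The functional $F_\Gamma$ on $V^{\otimes k_1}\otimes\cdots\otimes V^{\otimes k_r}$ permutes the factors so that the two halves of each edge are adjacent, in the order given by its direction, and applies $\ip$ to each pair. It is taken to be zero on tensors of any other type. For $\xi_1,\ldots,\xi_r\in\tg$ the \emph{amplitude} is
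\[\Gamma(\xi_1,\ldots,\xi_r):=F_\Gamma(\hat\xi_1\otimes\cdots\otimes\hat\xi_r).\]
\end{defi}

The starting points do not matter, by Lemma \ref{lem_cyc}. Nor does the order of the edges, since $\ip$ is even. There are two sign rules.
\begin{enumerate}
\item[(S1)] Reversing an edge multiplies the amplitude by $-1$.
\item[(S2)] Interchanging two consecutive vertices together with their labels $\xi,\eta$ multiplies it by $(-1)^{|\xi||\eta|}$.
\end{enumerate}

\begin{lemma}\label{lem_split}
Let $s$ run over the splittings of one vertex of $\Gamma$. Label the two new vertices by $\xi,\eta\in\tg$ and keep any fixed labels on the others. Then
\[\sum_s\Gamma_s(\ldots,\xi,\eta,\ldots)=\Gamma(\ldots,[\xi,\eta],\ldots).\]
\end{lemma}

\begin{proof}
Number the half-edges at the vertex $1,\ldots,k$ in cyclic order. In $\Gamma_s$, contract $\hat\xi\otimes\hat\eta$ along the new edge first, and put the remaining factors in the order $1,\ldots,k$. It suffices to show that the resulting tensors add up to the weight $k$ part of $(1\otimes[\xi,\eta])C$.

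Suppose that $1\in P$, so that $Q=(i,\ldots,i+l-1)$ with $i\geq2$. Read the two new vertices as $(1,\ldots,i-1,a,i+l,\ldots,k)$ and $(b,Q)$. Take a word $wyw'$ of $\hat\xi$ with $y$ in the $i$th place, move $\hat\eta$ next to $y$, and contract. By \eqref{eqn_subst} the result is
\[-(-1)^{|\eta|(|y|+|w'|)}\,w\,\eta(y)\,w'=-(-1)^{|\xi||\eta|}\cdot(-1)^{|\eta||w|}\,w\,\eta(y)\,w',\]
where we keep the weight $l$ part of $\eta(y)$. As $i$ and $l$ vary, the derivation $\eta$ acts on every letter of $\hat\xi$ except the first. The conditions $|P|,|Q|\geq2$ exclude nothing, because $\hat\xi,\hat\eta\in I^3$. So these splittings contribute the weight $k$ part of
\[-(-1)^{|\xi||\eta|}(1\otimes\eta)\hat\xi=-(-1)^{|\xi||\eta|}(1\otimes\eta\xi)C.\]

If $1\in Q$, interchange the two new vertices and reverse the new edge. This costs a factor $-(-1)^{|\xi||\eta|}$ and returns us to the first case with $\xi$ and $\eta$ exchanged. These splittings therefore contribute the weight $k$ part of $(1\otimes\xi\eta)C$. Adding the two contributions proves the lemma.
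\end{proof}

\section{Graph homology classes of $\ai$-algebras}\label{sec_classes}

We now prove the main theorem, first for partition functions and then for characteristic classes.

\subsection{Partition functions}

\begin{defi}
A \emph{minimal symplectic $\ai$-algebra} $A=(V,m,\omega)$ consists of a symplectic form $\omega$ on $V$ and an odd element $m\in\tg$ with $[m,m]=0$. The algebra's underlying space is the parity reversion of $V^*$. An \emph{isomorphism} between $A$ and $A'=(V',m',\omega')$ is an algebra isomorphism $\phi:\T(V)\to\T(V')$ with $\phi m=m'\phi$ and $\phi\omega=\omega'$.

If $\omega$ is constant, put $z_A(\Gamma):=\Gamma(m,\ldots,m)$. This is a cochain by (S1) and (S2). The \emph{partition function} of $A$ is the chain $Z_A:=z_A^\sharp$.
\end{defi}

By \eqref{eqn_hat}, the vertex tensors are the components of $\hat m=\Theta^{-1}(i_m\omega)$, as in \cite{HL}. A homotopy equivalence of minimal algebras has invertible linear part, so it is the same thing as an isomorphism.

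\begin{theorem}\label{thm_Z}
Let $A$ and $A'$ be minimal symplectic $\ai$-algebras with constant forms.
\begin{enumerate}
\item The partition function $Z_A$ is a cycle.
\item If $A$ and $A'$ are isomorphic, then $Z_A$ and $Z_{A'}$ are homologous.
\item The assignment $A\mapsto[Z_A]$ extends uniquely to an isomorphism invariant of all minimal symplectic $\ai$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem_split},
\[\delta z_A(\Gamma)=\frac12\sum_j(-1)^{j-1}\,\Gamma(m,\ldots,\underset{j}{[m,m]},\ldots,m)=0,\]
so $\partial Z_A=0$ by Lemma \ref{lem_adj}.

(2) The linear part of an isomorphism $\phi$ carries $\omega$ to $\omega'$, and transporting an algebra along such a linear map changes no amplitude. So we may assume that $(V',\omega')=(V,\omega)$ and that $\phi$ has identity linear part. Take $\phi_t$ and $\gamma_t$ from Lemma \ref{lem_path} and put $m_t:=\phi_tm\phi_t^{-1}\in\tg$. Then
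\begin{equation}\label{eqn_flow}
m_0=m,\qquad m_1=m',\qquad[m_t,m_t]=0,\qquad\dot m_t=[\gamma_t,m_t].
\end{equation}
Define
\[K_t(\Gamma):=\sum_i(-1)^{i-1}\,\Gamma(m_t,\ldots,\underset{i}{\gamma_t},\ldots,m_t).\]
This is polynomial in $t$. It is a cochain: interchanging vertices $i$ and $i+1$ swaps the $i$th and $(i+1)$st amplitudes, whose coefficients are opposite, and changes the sign of all the others.

Sum $K_t(\Gamma_s)$ over the splittings of the $j$th vertex and apply Lemma \ref{lem_split}. When $\gamma_t$ sits at an old vertex, the $j$th vertex receives the label $[m_t,m_t]=0$. When it sits at one of the two new vertices, the $j$th vertex receives in total
\[(-1)^{j-1}[\gamma_t,m_t]+(-1)^j[m_t,\gamma_t]=2(-1)^{j-1}\dot m_t.\]
Consequently
\[\delta K_t(\Gamma)=\sum_j\Gamma(m_t,\ldots,\underset{j}{\dot m_t},\ldots,m_t)=\frac{d}{dt}\,\Gamma(m_t,\ldots,m_t).\]
Integrating gives $z_{A'}-z_A=\delta\int_0^1K_t\,dt$, and Lemma \ref{lem_adj} turns this into \eqref{eqn_intro}.

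(3) By Lemma \ref{lem_darboux}, every algebra is isomorphic to one with constant form. By (2), any two such choices give the same class.
\end{proof}

\begin{rem}
Graphs may be given $n$ labelled unpaired half-edges, so that amplitudes take values in $V^{\otimes n}$. Lemma \ref{lem_split} concerns only the new edge, so the identity $z_{A'}-z_A=\delta\int_0^1K_t\,dt$ holds with the same proof. Thus the correlation functions of $A$ and $A'$ agree on every cycle for vertex expansion, once $V$ and $V'$ are identified by the linear part of $\phi$. This is the homological equivalence of open topological conformal field theories outlined in \cite[\S7]{HL}.
\end{rem}

\subsection{Characteristic classes}

The same path handles the Lie-theoretic form of the theorem. Let $V=\mathbb C^{2n|l}$ with its standard constant form. By Lemma \ref{lem_cyc} and equations \eqref{eqn_theta} and \eqref{eqn_hat}, the rule $da=-i_\xi\omega$ identifies $\xi\in\tg$ with a 0-form $a$ having only terms of weight at least three. We write $\{-,-\}$ for the bracket in these terms. The complex $C_\bullet(\mathfrak g,\osp)$ is obtained from the Chevalley--Eilenberg complex $(\Lambda\tg,d_{CE})$ by taking, in each weight, the $\osp_{2n|l}$-coinvariants and the direct limit over $n$ and $l$. Infinite sums over the weights are allowed. It is paired with graphs by
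\[\langle\langle a_1\wedge\cdots\wedge a_r,\Gamma\rangle\rangle:=\frac1{|\Aut\Gamma|}\sum_{\sigma\in S_r}\sgn(\sigma)\,F_\Gamma\big(\sigma\cdot(Na_1\otimes\cdots\otimes Na_r)\big).\]

\begin{defi}
Let $A$ have constant form, and identify $(V,\omega)$ linearly with a standard space. The \emph{Hamiltonian} of $A$ is the odd element $h$ with $dh=i_m\omega$, which corresponds to $-m$. The \emph{characteristic class} of $A$ is the chain $c_A:=\exp(h)=\sum_rh^{\wedge r}/r!$.
\end{defi}

\begin{theorem}\label{thm_c}
The chain $c_A\in C_\bullet(\mathfrak g,\osp)$ is a cycle and does not depend on the linear identification. Isomorphic algebras give homologous cycles, and $A\mapsto[c_A]$ extends uniquely to an isomorphism invariant of all minimal symplectic $\ai$-algebras. Moreover $\langle\langle c_A,\Gamma\rangle\rangle$ is the coefficient $z_A(\Gamma)/|\Aut\Gamma|$ of $\Gamma$ in $Z_A$.
\end{theorem}

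\begin{proof}
Two linear identifications differ by an element of $Sp(2n)\times O(l)$. Letting it act on one more odd coordinate by its determinant puts it in the connected group $Sp(2n)\times SO(l+1)$. This group acts trivially on the coinvariants of its Lie algebra in each weight, so $c_A$ is well defined.

Every term of $d_{CE}\exp(h)$ contains $\{h,h\}=0$, so $c_A$ is a cycle. For invariance we may, by the first paragraph, again assume that $\phi$ has identity linear part. Let $h_t$ and $g_t$ correspond to $-m_t$ and $\gamma_t$. By \eqref{eqn_flow} we have $\{h_t,h_t\}=0$ and $\dot h_t=\{g_t,h_t\}$. Since odd elements commute in $\Lambda\tg$,
\[d_{CE}\big(g_t\wedge\exp(h_t)\big)=\{g_t,h_t\}\wedge\exp(h_t)=\frac d{dt}\exp(h_t).\]
Integrating shows that $c_{A'}-c_A$ is a boundary. The unique extension follows from Lemma \ref{lem_darboux} as before.

Finally, $Nh=\hat m$ by \eqref{eqn_theta} and \eqref{eqn_hat}. Let $\Gamma$ have $r$ vertices. As $\hat m$ is odd, the $r!$ terms in $\langle\langle h^{\wedge r},\Gamma\rangle\rangle$ are equal, and so $\langle\langle c_A,\Gamma\rangle\rangle=F_\Gamma(\hat m^{\otimes r})/|\Aut\Gamma|=z_A(\Gamma)/|\Aut\Gamma|$.
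\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} L. Amorim, J. Tu, \emph{On the Morita invariance of categorical enumerative invariants}, arXiv:2209.02744.
\bibitem{CL} J. Chuang, A. Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}, arXiv:0802.3507.
\bibitem{F} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, arXiv:0907.4219.
\bibitem{G} V. Ginzburg, \emph{Non-commutative symplectic geometry, quiver varieties, and operads}, Math. Res. Lett. 8 (2001), 377--400.
\bibitem{HH} A. R. Haj Saeedi Sadegh, N. Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, arXiv:1611.05312.
\bibitem{HL} A. Hamilton, A. Lazarev, \emph{Characteristic classes of $\ai$-algebras}, J. Homotopy Relat. Struct. 3 (2008), 65--111; arXiv:math/0608395.
\bibitem{I} K. Igusa, \emph{Graph cohomology and Kontsevich cycles}, arXiv:math/0303157.
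\bibitem{K1} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.
\bibitem{K2} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.
\bibitem{M} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.
\bibitem{P} M. Penkava, \emph{Infinity algebras and the homology of graph complexes}, arXiv:q-alg/9601018.
\bibitem{PS} M. Penkava, A. Schwarz, \emph{$\ai$ algebras and the cohomology of moduli spaces}, Amer. Math. Soc. Transl. Ser. 2, 169 (1995), 91--107.
\end{thebibliography}
\end{document}
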